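\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}{\mathrm{ev}}

\title[Thresholds in Piatetski-Shapiro sequences]{Thresholds for linear patterns in\\ Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11K55, Secondary: 11B25, 11D04, 11J83}
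\keywords{Piatetski-Shapiro sequence, Hausdorff dimension, arithmetic progression, Diophantine equation, gap principle}

\begin{document}

\begin{abstract}
For a non-integral $\alpha>1$, let $\PS(\alpha)$ be the set of the numbers $\lfloor n^\alpha\rfloor$. This set contains arbitrarily long arithmetic progressions when $\alpha<2$, and Saito and Yoshida asked whether $2$ is the threshold. We prove that it is, apart from a set of exponents of Hausdorff dimension zero. We also show that for almost every $\alpha$, a linear equation in $k$ variables which meets the obvious sign and divisibility conditions has infinitely many solutions in $\PS(\alpha)$ once $k\geq (1.6067+o(1))\alpha$. This bound lies below the square-root barrier $2\alpha$, and its order of magnitude is best possible.
\end{abstract}
\maketitle

\section{Introduction}

For a non-integral $\alpha>1$, put $\PS(\alpha)=\{\lfloor n^\alpha\rfloor\colon n\in\NN\}$. Following \cite{MS}, we call an equation \textit{solvable} in $\PS(\alpha)$ if it has infinitely many solutions whose coordinates are distinct elements of $\PS(\alpha)$. The set $\PS(\alpha)$ becomes sparser as $\alpha$ grows, so one expects a linear pattern to disappear once $\alpha$ passes some threshold. Glasscock \cite{G17,G20} confirmed this, for almost every $\alpha$ and with threshold $2$, for the equations $y=\theta x+\eta$ with $\theta\notin\{0,1\}$ which have infinitely many solutions in $\NN$. Matsusaka and Saito \cite{MS} then found many exceptional exponents. In every interval $[s,t]\subset(2,\infty)$, the $\alpha$ for which $ax+by=cz$ is solvable form a set of positive Hausdorff dimension, for any $a,b,c\in\NN$. This applies in particular to arithmetic progressions of length $3$.

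Our first result shows that the exceptional exponents become very rare for long patterns. By a \textit{copy} of a finite set $W\subset\ZZ$ we mean a set $\{A+dw\colon w\in W\}$ with $A\in\ZZ$ and $d\in\NN$.

\begin{theorem}\label{Theorem-patterns}
Let $\mathcal{P}_k$ be the set of $\alpha$ for which there is a $k$-element set $W\subset\ZZ$ with infinitely many copies in $\PS(\alpha)$. For every $s>2$ there exists $C(s)>0$ such that for all $k\in\NN$,
\[
\Haus\bigl(\mathcal{P}_k\cap[s,\infty)\bigr)\leq \frac{C(s)}{\sqrt{k}}.
\]
\end{theorem}

\begin{corollary}\label{Corollary-APs}
The set of $\alpha>2$ such that $\PS(\alpha)$ contains arbitrarily long arithmetic progressions has Hausdorff dimension $0$.
\end{corollary}

Our second result concerns a single equation
\begin{equation}\label{Equation-main}
a_1X_1+\cdots+a_kX_k=b.
\end{equation}
We always assume that $a_1,\ldots,a_k$ are non-zero integers, not all of the same sign, and that $b$ is an integer divisible by $\gcd(a_1,\ldots,a_k)$. For $0<\mu\leq1$, define
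\[
\varphi(\mu)=\sum_{j=1}^\infty\frac{\mu}{2^j-\mu}.
\]
Then $\varphi(1)=1.60669\ldots$ is the Erd\H{o}s--Borwein constant.

\begin{theorem}\label{Theorem-equations}
\textup{(i)} The equation \eqref{Equation-main} is solvable in $\PS(\alpha)$ for almost every $\alpha>1$ with
\[
k\geq\varphi(1)\alpha+2\log_2(1+\alpha)+5.
\]
\textup{(ii)} Let $1<s<t$ and $0<\mu\leq1$. If $k>\varphi(\mu)s+2\log_2(1+\mu s)+5$, then
\[
\Haus\{\alpha\in[s,t]\colon \text{\eqref{Equation-main} is solvable in $\PS(\alpha)$}\}\geq\mu.
\]
\end{theorem}

Together with the upper bounds of Saito \cite[Theorem~2.1]{Saito}, this gives two-sided estimates.

\begin{corollary}\label{Corollary-sums}
Consider the equation $X_1+\cdots+X_{k-1}=X_k$, where $k$ is sufficiently large. It is solvable in $\PS(\alpha)$ for almost every $\alpha\in(1,0.62k)$, and for almost no $\alpha>k$. For $k<s<t$, we have
\[
\frac{k-2\log_2(k+1)-5}{s+k/2}\leq\Haus\{\alpha\in[s,t]\colon\text{it is solvable in $\PS(\alpha)$}\}\leq\frac ks.
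\]
\end{corollary}

Thus the dimension is asymptotic to $k/s$, the value predicted in \cite{Saito}, when $k$ and $s/k$ tend to infinity.

We now compare these results with earlier work. Frantzikinakis and Wierdl \cite[Proposition~5.1]{FW} found arbitrarily long arithmetic progressions in $\PS(\alpha)$ for each $1<\alpha<2$. Saito and Yoshida \cite{SY} proved a Szemer\'edi-type theorem in the same range, and asked whether the range is optimal.

\begin{question}[{\cite[Question~13]{SY}}]\label{Question-SY}
Is $2$ the supremum of the exponents $\alpha$ for which $\PS(\alpha)$ contains arbitrarily long arithmetic progressions?
\end{question}

The closest earlier result is due to Saito \cite[Theorem~2.2]{Saito}. For $s>10$, he bounded by $6/(s-4)$ the dimension of the set of $\alpha\geq s$ admitting infinitely many progressions of length $3$. By \cite{MS}, no argument which uses only three terms can give dimension zero. Corollary~\ref{Corollary-APs} answers Question~\ref{Question-SY} affirmatively after a set of dimension zero is removed. We do not prove that this set is empty, so the literal question is not settled here.

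\begin{question}[{\cite[Section~5]{G17}}]\label{Question-G}
Do other linear equations, such as $x+y=z$, have a threshold for solvability in $\PS(\alpha)$, and where is it?
\end{question}

For \eqref{Equation-main}, a probabilistic count suggests the threshold $\alpha=k$. The classical results valid for every non-integral exponent use more than linearly many variables. See Deshouillers \cite{Deshouillers} and Arkhipov and Zhitkov \cite{AZ} for Waring's problem, and Poulias \cite{Poulias} for diagonal inequalities in about $4\alpha^2$ variables. For integral exponents, Chow and Dietmann \cite{CD} recently obtained a linear bound in Waring's problem. Even with square-root cancellation on the minor arcs, the usual circle method requires $k>2\alpha$. One can go further by averaging over all the coefficients, as Sun, Wang and Zhao \cite{SWZ} do for inequalities. In Theorem~\ref{Theorem-equations} the coefficients are fixed, and only the exponent varies. We do not reach the expected threshold $\alpha=k$, and the theorem says nothing about $x+y=z$.

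Theorem~\ref{Theorem-patterns} rests on a gap principle for rational points of height $N$ within $N^{-\lambda}$ of a surface. It is a form of the determinant method of Bombieri and Pila \cite{BP} and of Huxley and Sargos \cite{HS}. Habegger \cite{Habegger} treats approximations to very general sets when $\lambda$ is large. We need every $\lambda>2$, and we reach this range by combining Ramsey's theorem with a subadditivity property of interpolation.

For Theorem~\ref{Theorem-equations}, we append a block of smaller variables to an approximate solution, as in the classical method of diminishing ranges. When $\alpha$ moves slightly, the old terms sweep across the range of the new block, while the block itself hardly moves. Hence the values of the block need only fill a set of positive measure, and each block nearly doubles the number of correct digits.

Section~\ref{Section-preparations} collects the known results which we use. Section~\ref{Section-I} contains the lemmas for Theorem~\ref{Theorem-patterns}, and Section~\ref{Section-II} those for Theorem~\ref{Theorem-equations}. The proofs are completed in Section~\ref{Section-proofs}.

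\begin{notation}
We write $\NN=\{1,2,\ldots\}$ and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. The symbols $\{x\}$, $|\cdot|$ and $\cL$ stand for the fractional part, the Euclidean norm and Lebesgue measure. A \textit{dyadic} number is a power of $2$. We use $O$, $\ll$, $\gg$ and $\asymp$ in the usual sense. Implied constants may depend on the data fixed in the statement under discussion, but never on the large parameters $M,N,R,T$. All intervals have positive length.
\end{notation}

\section{Preparations}\label{Section-preparations}

Let $\mathbf{y}_1,\ldots,\mathbf{y}_m\in\RR^d$ and $H\in\NN$. By the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem~1.21]{DT}, the proportion of these points which lie modulo $1$ in a given box of $[0,1)^d$ differs from the volume of the box by
\begin{equation}\label{Inequality-ETK}
O_d\Biggl(\frac1H+\sum_{\substack{\mathbf{h}\in\ZZ^d\\0<\|\mathbf{h}\|_\infty\leq H}}\Biggl|\frac1m\sum_{j=1}^me(\mathbf{h}\cdot\mathbf{y}_j)\Biggr|\Biggr).
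\end{equation}
Any power saving in exponential sums will be enough for us.

\begin{lemma}\label{Lemma-vdC}
Let $J\subset(1,\infty)\setminus\ZZ$ and $I\subset(0,\infty)$ be compact intervals, and let $A\geq1$. There exists $\sigma>0$ such that
\[
\sum_{n\in\ZZ,\ n/M\in I}e\bigl(\xi(n/M)^\alpha\bigr)\ll M^{1-\sigma}
\]
uniformly for real $M\geq1$, $\alpha\in J$ and $M^{1/4}\leq|\xi|\leq M^A$.
\end{lemma}

\begin{proof}
We may assume that $M$ is large. The $j$-th derivative of the phase has absolute value $\asymp\lambda_j=|\xi|M^{-j}$. If $|\xi|\leq M^{1/2}$, then the Kusmin--Landau inequality \cite[Theorem~2.1]{GK} gives the bound $O(M/|\xi|)$. Otherwise $M^{-3/2}\leq\lambda_j\leq M^{-1/2}$ for some $2\leq j\leq A+2$. Van der Corput's test \cite[Theorems~5.9, 5.11 and 5.13]{Titchmarsh} then gives the bound
\[
O\bigl(M\lambda_j^{1/(2^j-2)}+M^{1-2^{2-j}}\lambda_j^{-1/(2^j-2)}\bigr).
\]
This suffices, since $2^{2-j}(2^j-2)>3/2$.
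\end{proof}

The next fact is a standard consequence of Rolle's theorem.

\begin{lemma}[{\cite[Part~V, Problem~75]{PolyaSzego}}]\label{Lemma-zeros}
Let $\rho_1,\ldots,\rho_l$ be distinct real numbers, and let $P_1,\ldots,P_l$ be real polynomials, not all zero, with $\deg P_i<d_i$. Then $\sum_iP_i(y)\exp(\rho_iy)$ has fewer than $d_1+\cdots+d_l$ real zeros, counted with multiplicity.
\end{lemma}

The only deep result we use is the following Kakeya-type estimate of Zahl. It is not needed for Theorem~\ref{Theorem-patterns}.

\begin{lemma}[{\cite[Theorem~1.11]{Zahl}}]\label{Lemma-Zahl}
Let $m\in\NN$, let $J$ be a compact interval, and let $\mathcal{F}\subset C^\infty(J)$ be bounded in $C^j(J)$ for each $j$. Suppose that there exists $c>0$ such that
\[
\inf_{\alpha\in J}\sum_{j=0}^m|f^{(j)}(\alpha)-g^{(j)}(\alpha)|\geq c\|f-g\|_{C^m(J)}\qquad(f,g\in\mathcal{F}).
\]
Let $\varepsilon>0$, and let $\delta>0$ be sufficiently small. If $F\subset\mathcal{F}$ has at most $\rho/\delta$ elements in each ball of $C^m(J)$ of radius $\rho\geq\delta$, then
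\[
\Biggl\|\sum_{f\in F}\mathbf{1}_{f^\delta}\Biggr\|_{L^{(m+1)/m}(\RR^2)}\leq\delta^{-\varepsilon}(\delta\,\#F)^{m/(m+1)},
\]
where $f^\delta$ denotes the $\delta$-neighbourhood of the graph of $f$.
\end{lemma}

We use freely that Hausdorff dimension is monotone, countably stable and invariant under bi-Lipschitz maps. Lower bounds will come from the mass transference principle of Beresnevich and Velani.

\begin{lemma}[{\cite[Theorems~2 and 3]{BV}}]\label{Lemma-MTP}
Let $J$ be a compact interval and $0<\theta<1$. Let $c_n\in J$ and $\rho_n>0$, with $\rho_n\to0$. Suppose that almost every $\alpha\in J$ satisfies $|\alpha-c_n|<\rho_n^\theta$ for infinitely many $n$. Then the set of $\alpha\in J$ which satisfy $|\alpha-c_n|<\rho_n$ for infinitely many $n$ has Hausdorff dimension at least $\theta$.
\end{lemma}

\section{Lemmas I}\label{Section-I}

Fix $n,D\in\NN$, real numbers $\kappa,C>0$, and a smooth compactly supported map $\Psi\colon\RR^2\to\RR^n$. Put
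\[
\lambda=2+3\kappa,\qquad K=(D+1)(D+2)/2.
\]
Thus $K$ is the number of multi-indices $\gamma=(p,q)$ of order $|\gamma|=p+q\leq D$. For $N\geq2$, let $X(N)$ be the set of $x\in\RR^2$ which satisfy the following conditions:
\begin{itemize}
\item[(C1)] there exist $\mathbf{v}\in\ZZ^n$ and a real $R\in[N,2N)$ with $|\mathbf{v}/R-\Psi(x)|\leq CN^{-\lambda}$;
\item[(C2)] $\bigl|\sum_{|\gamma|\leq D}c_\gamma\partial^\gamma\Psi(x)\bigr|\geq N^{-\kappa}\max_\gamma|c_\gamma|$ for all real numbers $c_\gamma$.
\end{itemize}

\begin{proposition}\label{Proposition-gap}
There exists $B\in\NN$ such that for all sufficiently large $N$, every subset of $X(N)$ of diameter at most $N^{-\lambda/(D+1)}$ can be covered by $B$ discs of radius $N^{-\kappa}$.
\end{proposition}

\begin{proof}
Suppose not. Then along some sequence $N\to\infty$ there are finite $N^{-\kappa}$-separated sets $Y_N\subset X(N)$ of diameter at most $N^{-\lambda/(D+1)}$ with $\#Y_N\to\infty$.

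\medskip
\textbf{Step~1.} Let $\cH$ be the real Sobolev space $H^{D+3}(\RR^2)$. This Hilbert space satisfies $\|fg\|\ll\|f\|\|g\|$, and the derivatives of $f\in\cH$ of order at most $D+1$ are continuous and $O(\|f\|)$. Let $\ev_x\in\cH^*$ be evaluation at $x$. Its norm is a positive constant independent of $x$.

For a finite set $A\subset\RR^2$, let $V(A)$ be the volume of the parallelepiped spanned by the vectors $\ev_y$ $(y\in A)$, with $V(\emptyset)=1$. For $x\notin A$, let $d(x,A)$ be the distance from $\ev_x$ to the span of these vectors. Then
\begin{gather*}
V(A\cup\{x\})=V(A)\,d(x,A),\\
d(x,A)=\sup\{|f(x)|\colon\|f\|\leq1,\ f=0\text{ on }A\}.
\end{gather*}
Multiplying a function which vanishes on $A$ by one which vanishes on $A'$, we obtain
\begin{equation}\label{Inequality-product}
d(x,A\cup A')\gg d(x,A)\,d(x,A').
\end{equation}
Testing with an affine function times a cut-off function, we also get
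\begin{equation}\label{Inequality-two-points}
d(x,\{y\})\gg|x-y|\qquad(0<|x-y|\leq1).
\end{equation}

\medskip
\textbf{Step~2.} By \eqref{Inequality-product} and \eqref{Inequality-two-points}, every $A\subset Y_N$ with $\#A\leq K+1$ satisfies $N^{-\kappa K^2}\ll V(A)\ll1$. Hence $-\log V(A)/\log N$ lies in a fixed bounded interval. Divide this interval into pieces of length $\eta$, and colour $A$ by the corresponding piece. For large $N$, Ramsey's theorem gives a subset of $Y_N$ with $K+1$ elements, inside which the colour of $A$ depends only on $\#A$.

Let $\eta\to0$ slowly and pass to a subsequence. We obtain sets $Z_N\subset Y_N$ with $\#Z_N=K+1$, and real numbers $\omega_0=0,\omega_1,\ldots,\omega_{K+1}$, such that
\[
V(A)=N^{-\omega_{\#A}+o(1)}\qquad(A\subseteq Z_N).
\]
Put $\tau_j=\omega_{j+1}-\omega_j$ for $0\leq j\leq K$. Then $d(x,A)=N^{-\tau_{\#A}+o(1)}$ whenever $A\subset Z_N$ and $x\in Z_N\setminus A$. The distance $d(x,A)$ does not increase as $A$ grows. Together with \eqref{Inequality-product} and \eqref{Inequality-two-points}, this yields
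\begin{equation}\label{Inequality-tau}
0=\tau_0\leq\tau_1\leq\cdots\leq\tau_K,\qquad\tau_1\leq\kappa,\qquad\tau_{i+j}\leq\tau_i+\tau_j\quad(i+j\leq K).
\end{equation}

\medskip
\textbf{Step~3.} Write $Z_N=\{x_0,\ldots,x_K\}$. Let $m\leq K$, and let $c_0,\ldots,c_m$ be real numbers with $\max_i|c_i|=1$. Put $M_\gamma=\sum_{i=0}^mc_i(x_i-x_0)^\gamma/\gamma!$. Since $|x_i-x_0|^{D+1}\leq N^{-\lambda}$, Taylor's theorem gives
\begin{gather*}
\Bigl\|\sum_ic_i\ev_{x_i}\Bigr\|\ll\max_{|\gamma|\leq D}|M_\gamma|+N^{-\lambda},\\
\sum_ic_i\Psi(x_i)=\sum_{|\gamma|\leq D}M_\gamma\partial^\gamma\Psi(x_0)+O(N^{-\lambda}).
\end{gather*}
Some $c_i$ equals $\pm1$, so the norm in the first line is at least the distance from one $\ev_{x_i}$ to the span of the other $m$. Using (C2) at $x_0$, we deduce that
\begin{equation}\label{Inequality-moments}
N^{-\tau_m+o(1)}\ll\max_{|\gamma|\leq D}|M_\gamma|+N^{-\lambda}\ll N^\kappa\Bigl(\Bigl|\sum_ic_i\Psi(x_i)\Bigr|+N^{-\lambda}\Bigr).
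\end{equation}

When $m=K$, we can choose the $K+1$ numbers $c_i$ so that all $K$ moments $M_\gamma$ vanish. Hence $\tau_K\geq\lambda>2$. From now on, let $m$ be the least index with $\tau_m>2$. By \eqref{Inequality-tau},
\begin{equation}\label{Inequality-omega}
\tau_m\leq2+\kappa,\qquad\omega_{m+1}=\frac12\sum_{j=0}^m(\tau_j+\tau_{m-j})\geq\frac{(m+1)\tau_m}{2}>m+1.
\end{equation}

\medskip
\textbf{Step~4.} For $0\leq i\leq m$, take $\mathbf{v}_i$ and $R_i$ as in (C1) for $x_i$, and put $\mathbf{z}_i=\mathbf{v}_i/R_i$. If $\sum_ic_i\mathbf{z}_i=0$ with $\max_i|c_i|=1$, then $|\sum_ic_i\Psi(x_i)|\ll N^{-\lambda}$. For large $N$ this contradicts \eqref{Inequality-moments}, because $\tau_m\leq2+\kappa<\lambda-\kappa$. Therefore the integer vectors $\mathbf{v}_0,\ldots,\mathbf{v}_m$ are linearly independent, and so
\begin{equation}\label{Inequality-Liouville}
|\mathbf{z}_0\wedge\cdots\wedge\mathbf{z}_m|\geq(2N)^{-(m+1)}.
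\end{equation}

The coordinates of $\Psi$ belong to $\cH$, so there is a bounded linear map $\cH^*\to\RR^n$ which sends $\ev_x$ to $\Psi(x)$ for all $x$. Hence $|\bigwedge_{x\in A}\Psi(x)|\ll V(A)$ for $A\subseteq Z_N$. Substituting $\mathbf{z}_i=\Psi(x_i)+O(N^{-\lambda})$ and expanding, we get
\[
|\mathbf{z}_0\wedge\cdots\wedge\mathbf{z}_m|\leq\sum_{l=0}^{m+1}N^{-\omega_l-\lambda(m+1-l)+o(1)}\leq N^{-\omega_{m+1}+o(1)}.
\]
In the last step we used that $\tau_j\leq\lambda$ for $j\leq m$. By \eqref{Inequality-omega}, this contradicts \eqref{Inequality-Liouville}.
\end{proof}

We now specify the surface. Fix $2<s<t$ and integers $0=w_0<w_1<\cdots<w_{n-1}$, where $n\geq2$. Let $\Omega=[1/t,1/s]\times[0,1]$. Take a smooth compactly supported map $\Psi=(\Psi_0,\ldots,\Psi_{n-1})$ such that
\begin{equation}\label{Equation-Psi}
\Psi_j(\beta,\delta)=(1+w_j\delta)^\beta
\end{equation}
on a neighbourhood of $\Omega$. The next two lemmas serve to verify (C2).

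\begin{lemma}\label{Lemma-delta}
Let $(\beta,\delta)\in\Omega$, and let $R$ be sufficiently large. Suppose that integers $v_0,\ldots,v_{n-1}$ satisfy $v_0\neq v_1$ and $|v_j-R\Psi_j(\beta,\delta)|\leq R^{1-s}$ for all $j$. Then $\delta\gg R^{-1/(n-1)}$.
\end{lemma}

\begin{proof}
For $1\leq m\leq n-1$, let $\Delta_m$ be the divided difference of the values $v_0,\ldots,v_m$ at the nodes $w_0,\ldots,w_m$. It is a rational number with bounded denominator. By the mean value theorem for divided differences, there is $\zeta\in[0,w_m]$ such that
\[
\Delta_m=\binom{\beta}{m}R\delta^m(1+\zeta\delta)^{\beta-m}+O(R^{1-s}).
\]
The main term has absolute value $\asymp R\delta^m$, since $\beta$ stays in a compact subset of $(0,1)$. Hence there is a constant $c>0$ such that $R\delta^m<c$ implies $\Delta_m=0$, and therefore $R\delta^m\ll R^{1-s}$.

Since $\Delta_1\neq0$, we have $R\delta\geq c$. If $2\leq m\leq n-1$ and $R\delta^{m-1}\geq c$, then $R\delta^m\geq c^2R^{-1}$. As $s>2$, this rules out $R\delta^m\ll R^{1-s}$, so $R\delta^m\geq c$. By induction, $R\delta^{n-1}\geq c$.
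\end{proof}

\begin{lemma}\label{Lemma-jets}
Suppose that $K\leq n$. For all $(\beta,\delta)\in\Omega$ with $\delta>0$ and all real numbers $c_{pq}$, we have
\[
\Biggl|\sum_{p+q\leq D}c_{pq}\,\partial_\beta^p\partial_\delta^q\Psi(\beta,\delta)\Biggr|\gg\delta^{K-1}\max_{p,q}|c_{pq}|.
\]
\end{lemma}

\begin{proof}
Put $y_j=\log(1+w_j\delta)$ and $(\beta)_q=\beta(\beta-1)\cdots(\beta-q+1)$. We have
\[
\partial_\delta^q\Psi_j=(\beta)_q\,\delta^{-q}(1-e^{-y_j})^qe^{\beta y_j}.
\]
Hence the $j$-th coordinate of the sum in the statement equals $e^{\beta y_j}g(y_j)$, where
\[
g(y)=\sum_{p+q\leq D}c_{pq}\delta^{-q}P_{pq}(y)(1-e^{-y})^q,\qquad P_{pq}(y)=e^{-\beta y}\partial_\beta^p\bigl((\beta)_qe^{\beta y}\bigr).
\]
Let $\mathcal{E}$ be the $K$-dimensional space spanned by the functions $y^pe^{-qy}$ with $p+q\leq D$, and fix a norm on it. The polynomial $P_{pq}$ has degree $p$ and leading coefficient $(\beta)_q\neq0$. Therefore the functions $P_{pq}(y)(1-e^{-y})^q$ form a basis of $\mathcal{E}$ which depends continuously on $\beta$. Since $\delta\leq1$, it follows that $\|g\|\gg\max|c_{pq}|$.

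For arbitrary real nodes $z_0,\ldots,z_{K-1}$, repetitions being allowed, consider the divided differences $f[z_0,\ldots,z_m]$ $(0\leq m<K)$ of a function $f\in\mathcal{E}$. If they all vanish, then $f$ has $K$ zeros counted with multiplicity, so $f=0$ by Lemma~\ref{Lemma-zeros}. They depend continuously on the nodes. By compactness, $\|f\|\ll\max_m|f[z_0,\ldots,z_m]|$ uniformly for nodes in a fixed bounded interval.

The nodes $y_0,\ldots,y_{K-1}$ are bounded, and their mutual distances are $\gg\delta$. Hence $\|g\|\ll\delta^{1-K}\max_j|g(y_j)|$. Since $e^{\beta y_j}\geq1$, the lemma follows.
\end{proof}

\section{Lemmas II}\label{Section-II}

We first show that the values of a block of variables fill a set of positive measure. The lemma is a nonlinear projection theorem. The idea of deriving such theorems from Kakeya estimates for curves goes back to K\"aenm\"aki, Orponen and Venieri \cite{KOV}.

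\begin{lemma}\label{Lemma-block}
Let $J\subset(1,\infty)\setminus\ZZ$ be a compact interval and $r\in\NN$. Let $b_0,\ldots,b_r$ be non-zero real numbers, and let $I_0,\ldots,I_r\subset(0,\infty)$ be disjoint compact intervals. Let $S_M(\alpha)$ be the $M^{-r}$-neighbourhood of
\[
\{b_0u_0^\alpha+\cdots+b_ru_r^\alpha\colon u_i\in I_i\cap M^{-1}\ZZ\}.
\]
Then for almost every $\alpha\in J$, we have $\cL(S_M(\alpha))\gg1$ for all sufficiently large dyadic $M$.
\end{lemma}

\begin{proof}
\textbf{Step~1.} For $\mathbf{u}\in I_1\times\cdots\times I_r$, put $f_{\mathbf{u}}(\alpha)=\sum_{i=1}^rb_iu_i^\alpha$. We have
\[
f_{\mathbf{u}}-f_{\mathbf{v}}=\sum_{i=1}^rb_i\log(u_i/v_i)\,E_i,\qquad E_i(\alpha)=\alpha\int_0^1\bigl(u_i^\theta v_i^{1-\theta}\bigr)^\alpha\,d\theta.
\]
The function $E_i$ is a non-zero multiple of $u_i^\alpha-v_i^\alpha$ if $u_i\neq v_i$, and equals $\alpha u_i^\alpha$ otherwise. The intervals $I_i$ are disjoint, so by Lemma~\ref{Lemma-zeros} no non-trivial linear combination of the $E_i$ has a zero of multiplicity $2r$. By compactness, uniformly in $\alpha\in J$, $\mathbf{u}$ and $\mathbf{v}$,
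\begin{equation}\label{Inequality-tangency}
\sum_{j=0}^{2r-1}|(f_{\mathbf{u}}-f_{\mathbf{v}})^{(j)}(\alpha)|\asymp|\mathbf{u}-\mathbf{v}|\asymp\|f_{\mathbf{u}}-f_{\mathbf{v}}\|_{C^{2r-1}(J)}.
\end{equation}

Let $F$ be the set of $f_{\mathbf{u}}$ with $\mathbf{u}\in M^{-1}\ZZ^r$, so that $\#F\asymp M^r$. By \eqref{Inequality-tangency}, a ball of radius $\rho$ contains at most one element of $F$ if $\rho M$ is less than a small constant. Otherwise it contains $O(\min(\rho,1)^rM^r)=O(\rho M^r)$ elements. Hence Lemma~\ref{Lemma-Zahl} applies with $m=2r-1$ and $\delta=cM^{-r}$, where $c\in(0,1/2)$ is a small constant.

Fix a smooth function $\psi\geq0$ supported in $(-1,1)$ with integral $1$, and put $\psi_\delta(y)=\delta^{-1}\psi(y/\delta)$. Define the probability density
\[
g_\alpha(y)=\frac1{\#F}\sum_{f\in F}\psi_\delta(y-f(\alpha)).
\]
With $p=2r/(2r-1)\in(1,2]$, we obtain for every $\varepsilon>0$ that
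\begin{equation}\label{Inequality-Lp}
\int_J\|g_\alpha\|_p^p\,d\alpha\ll_\varepsilon M^\varepsilon.
\end{equation}

\medskip
\textbf{Step~2.} We use the variable $u_0$ to remove the factor $M^\varepsilon$. Let $\pi_\alpha$ be the uniform probability measure on the points $b_0u_0^\alpha$ with $u_0\in I_0\cap M^{-1}\ZZ$. Put $\eta=M^{-1/2}$ and
\[
h_\alpha=g_\alpha*\pi_\alpha*\psi_\delta,\qquad h_\alpha^*=g_\alpha*\pi_\alpha*\psi_\eta.
\]
The measure $\pi_\alpha$ has $\asymp M$ atoms at mutual distances $\gg M^{-1}$. Thus $\|h_\alpha^*\|_\infty\leq\|\pi_\alpha*\psi_\eta\|_\infty\ll1$.

The kernel $\pi_\alpha*(\psi_\delta-\psi_\eta)$ has $L^1$-norm at most $2$, and its Fourier transform is
\[
\widehat{\pi}_\alpha(\xi)\bigl(\widehat\psi(\delta\xi)-\widehat\psi(\eta\xi)\bigr).
\]
Both factors are bounded. The second is $O(M^{-1/4})$ if $|b_0\xi|\leq M^{1/4}$ or $|b_0\xi|\geq M^{r+1}$. For the remaining $\xi$, the first is $O(M^{-\sigma})$ by Lemma~\ref{Lemma-vdC}. By Plancherel's theorem and Riesz--Thorin interpolation, convolution with this kernel has norm $O(M^{-\sigma'})$ on $L^p$ for some $\sigma'>0$, uniformly in $\alpha\in J$. Hence \eqref{Inequality-Lp} gives
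\[
\sum_{M\text{ large and dyadic}}\ \int_J\|h_\alpha-h_\alpha^*\|_p^p\,d\alpha<\infty.
\]
For almost every $\alpha$, therefore, $\|h_\alpha-h_\alpha^*\|_p\to0$ along dyadic $M$. The probability density $h_\alpha$ is supported in the uniformly bounded set $S_M(\alpha)$. By H\"older's inequality,
\[
1=\int_{S_M(\alpha)}h_\alpha\leq\|h_\alpha^*\|_\infty\,\cL(S_M(\alpha))+o(1),
\]
which proves the lemma.
\end{proof}

In the rest of this section we fix the equation \eqref{Equation-main} with $k\geq3$. After changing signs and renumbering, we may assume that $b\geq0$ and $a_1>0>a_2$. The next lemma passes from an inequality to the equation. As in \cite[Lemma~3.3]{MS}, we control the fractional parts by multiplying all variables by a common integer. Rescaling a small value so as to reach $b$ is a device familiar from the Oppenheim conjecture.

\begin{lemma}\label{Lemma-floor}
There exists $\Lambda\geq2$, depending only on $a_1,\ldots,a_k$, with the following property. Let $\alpha>1$ be non-integral and $\nu>\alpha$. Suppose that infinitely many tuples $(x_1,\ldots,x_k)$ of distinct positive integers satisfy
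\[
x_2\ll x_1,\qquad x_{i+1}\leq x_i/\Lambda\quad(2\leq i<k),\qquad0<\sum_{i=1}^ka_ix_i^\alpha\leq x_1^{\alpha-\nu}.
\]
Then \eqref{Equation-main} is solvable in $\PS(\alpha)$.
\end{lemma}

\begin{proof}
By our assumptions on the equation, there are $m_i\in\ZZ$ and $\theta_i\in(0,1)$ with $\sum a_im_i=b$ and $\sum a_i\theta_i=0$. Put $Q=2+\sum|a_i|$. Fix $\eta>0$ such that $Q^2\eta<1$ and $Q\eta<\min(\theta_i,1-\theta_i)$ for all $i$. Let $H$ be large in terms of $k$, $a_1$ and $\eta$, and put $\Lambda=2H+1$.

Take a tuple as in the statement with $x_1$ large, and let $F=\sum a_ix_i^\alpha$. Put
\[
T=\Bigl(\frac{b+\eta}{F}\Bigr)^{1/\alpha}\gg x_1^{\nu/\alpha-1},\qquad I=\Bigl[1,\Bigl(\frac{b+2\eta}{b+\eta}\Bigr)^{1/\alpha}\Bigr].
\]
Every integer $n$ with $n/T\in I$ satisfies $|n^\alpha F-b|\leq2\eta$.

Let $h_2,\ldots,h_k\in[-H,H]$ be integers, not all zero, and let $j$ be the least index with $h_j\neq0$. Then
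\[
\Biggl|\sum_{i=2}^kh_ix_i^\alpha\Biggr|\geq x_j^\alpha\Bigl(1-\frac H{\Lambda-1}\Bigr)\geq\frac12.
\]
Hence $\xi=a_1^{-1}T^\alpha\sum_{i\geq2}h_ix_i^\alpha$ satisfies $T^{1/4}\leq|\xi|\leq T^A$ for a constant $A$. We apply \eqref{Inequality-ETK} to the points $((nx_i)^\alpha/a_1)_{2\leq i\leq k}$ with $n/T\in I$. By Lemma~\ref{Lemma-vdC}, the error is $O_k(1/H)+o(1)$, which is less than $(\eta/a_1)^{k-1}$. Thus there is such an $n$ for which the numbers $y_i=(nx_i)^\alpha$ satisfy
\[
y_i\in m_i+\theta_i+[0,\eta)+a_1\ZZ\qquad(2\leq i\leq k).
\]

We have $a_1y_1=n^\alpha F-\sum_{i\geq2}a_iy_i$ and $a_1(m_1+\theta_1)=b-\sum_{i\geq2}a_i(m_i+\theta_i)$. Therefore $y_1$ lies within $Q\eta$ of $\theta_1+\ZZ$. It follows that $|\{y_i\}-\theta_i|\leq Q\eta$ for all $1\leq i\leq k$, and so
\[
\Biggl|\sum_{i=1}^ka_i\lfloor y_i\rfloor-b\Biggr|=\Biggl|n^\alpha F-b-\sum_{i=1}^ka_i(\{y_i\}-\theta_i)\Biggr|\leq Q^2\eta<1.
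\]
The left-hand side is an integer, so it vanishes. The numbers $\lfloor y_i\rfloor$ are distinct elements of $\PS(\alpha)$, and $y_1\to\infty$ as $x_1\to\infty$.
\end{proof}

We start the construction from three terms whose sum crosses zero transversally as $\alpha$ varies.

\begin{lemma}\label{Lemma-start}
Let $\alpha_0>1$ be non-integral. There exists a compact rectangle $U\subset(0,\infty)^2$ such that every sufficiently short compact interval $J$ centred at $\alpha_0$ has the following properties:
\begin{itemize}
\item[(a)] $u\neq1$, $v\neq1$ and $v<u/\Lambda$ for all $(u,v)\in U$;
\item[(b)] $a_2u^\alpha\log u+a_3v^\alpha\log v\neq0$ for all $(u,v)\in U$ and $\alpha\in J$;
\item[(c)] for each $\alpha\in J$, some interior point $(u,v)$ of $U$ satisfies $a_1+a_2u^\alpha+a_3v^\alpha=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $v>0$, define $u>0$ by $a_1+a_2u^{\alpha_0}+a_3v^{\alpha_0}=0$, and consider the expression in (b) at $\alpha_0$. If $a_1\neq-a_2$, then as $v\to0$, the number $u$ tends to a positive limit other than $1$, and the expression tends to a non-zero limit. If $a_1=-a_2$, then $0<|\log u|\ll v^{\alpha_0}$, so the second term dominates. In both cases, the conditions in (a) and (b) hold at $(u,v,\alpha_0)$ for a small $v$. Let $U$ be a small square centred at $(u,v)$. All three properties follow by continuity.
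\end{proof}

Fix such $U$ and $J$, with $J\subset(1,\infty)\setminus\ZZ$. For $3\leq m\leq k$, we call $\mathbf{x}=(x_1,\ldots,x_m)\in\NN^m$ \textit{regular} if $x_1\geq3$ and
\[
\Bigl(\frac{x_2}{x_1},\frac{x_3}{x_1}\Bigr)\in U,\qquad x_{i+1}\leq\frac{x_i}\Lambda\quad(2\leq i<m),\qquad x_i\leq\frac{x_1}{\log x_1}\quad(4\leq i\leq m).
\]
The coordinates of a regular tuple are distinct, and only finitely many regular tuples share the same $x_1$. Define
\[
G_{\mathbf{x}}(\alpha)=\sum_{i=1}^ma_i(x_i/x_1)^\alpha.
\]
The terms with $i\geq4$ contribute $o(1)$ to $G_{\mathbf{x}}'$ as $x_1\to\infty$. By (b), every regular tuple with $x_1$ large therefore satisfies
\begin{equation}\label{Inequality-slope}
|G_{\mathbf{x}}'(\alpha)|\asymp1\qquad(\alpha\in J).
\end{equation}
For $\nu>0$, we say that a regular tuple $\mathbf{x}\in\NN^m$ is a \textit{$\nu$-approximation at $\alpha$} if
\begin{equation}\label{Inequality-approximation}
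0<G_{\mathbf{x}}(\alpha)\leq x_1^{-\nu},\qquad(x_m/x_1)^\alpha\geq x_1^{-\nu}\log x_1.
\end{equation}
The second condition leaves room for further variables. Let $\cA(m,\nu)$ be the set of $\alpha\in J$ at which there are infinitely many $\nu$-approximations in $\NN^m$.

\begin{lemma}\label{Lemma-base}
If $0<\nu<1$, then $\cA(3,\nu)=J$.
\end{lemma}

\begin{proof}
Given $\alpha\in J$, take $(u,v)$ as in (c). For a large integer $x_1$, put $x_3=\lfloor vx_1\rfloor$, and let $x_2$ be the largest positive integer with $G_{\mathbf{x}}(\alpha)>0$. Then $x_2/x_1\to u$ and $G_{\mathbf{x}}(\alpha)\ll x_1^{-1}$. Hence $\mathbf{x}$ is regular and satisfies \eqref{Inequality-approximation}.
\end{proof}

The following proposition is the doubling step. Its final density argument is the one used in Cassels' lemma \cite{Cassels}.

\begin{proposition}\label{Proposition-doubling}
Let $0<\nu<\nu'<2\nu$, and let $m\geq3$ and $r\geq1$ be integers with $m+r+1\leq k$. Suppose that $r(1-\nu/\alpha)\geq\nu$ for all $\alpha\in J$. If $\cA(m,\nu)$ has full measure in $J$, then so does $\cA(m+r+1,\nu')$.
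\end{proposition}

\begin{proof}
We use Lemma~\ref{Lemma-block} with
\[
b_i=a_{m+1+i},\qquad I_i=[(2\Lambda)^{-i},2(2\Lambda)^{-i}]\qquad(0\leq i\leq r).
\]
Let $\alpha_*\in\cA(m,\nu)$ be an interior point of $J$ at which the conclusion of that lemma holds. Almost every point of $J$ is of this kind.

\medskip
\textbf{Step~1.} Let $\mathbf{x}\in\NN^m$ be a $\nu$-approximation at $\alpha_*$ with $N=x_1$ large. Put $\ell=N^{-\nu}$. Let $M$ be the dyadic number with $M\leq N^{1-\nu/\alpha_*}<2M$, and put $\omega=(M/N)^{\alpha_*}$. Then $\omega\asymp\ell$, and the assumption on $r$ gives $M^{-r}\ll\ell$. For any $u_i\in I_i\cap M^{-1}\ZZ$, consider
\[
\mathbf{x}'=(x_1,\ldots,x_m,Mu_0,\ldots,Mu_r).
\]
By \eqref{Inequality-approximation}, we have $(Mu_0/x_m)^{\alpha_*}\ll1/\log N$. Moreover $u_{i+1}\leq u_i/\Lambda$ and $Mu_i\leq N/\log N$. Hence $\mathbf{x}'$ is regular.

\medskip
\textbf{Step~2.} Define
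\[
Y=\Bigl\{\alpha\in J\colon G_{\mathbf{x}}(\alpha)\in\tfrac12N^{-\nu'}-\omega S_M(\alpha_*)\Bigr\}.
\]
The set $\frac12N^{-\nu'}-\omega S_M(\alpha_*)$ has measure $\gg\ell$, and it lies within $O(\ell)$ of $G_{\mathbf{x}}(\alpha_*)$. Since $\alpha_*$ is an interior point of $J$, it follows from \eqref{Inequality-slope} that
\begin{equation}\label{Inequality-density}
Y\subset[\alpha_*-C\ell,\alpha_*+C\ell],\qquad\cL(Y)\gg\ell
\end{equation}
for a constant $C$.

Let $\alpha\in Y$. By the definition of $S_M(\alpha_*)$, we can choose $u_0,\ldots,u_r$ such that
\[
G_{\mathbf{x}}(\alpha)+\omega\sum_{i=0}^rb_iu_i^{\alpha_*}=\tfrac12N^{-\nu'}+O(\ell^2).
\]
Since $|\alpha-\alpha_*|\leq C\ell$, we have
\[
(Mu_i/N)^\alpha=\omega u_i^{\alpha_*}\bigl(1+O(\ell\log N)\bigr).
\]
Therefore
\[
G_{\mathbf{x}'}(\alpha)=\tfrac12N^{-\nu'}+O(N^{-2\nu}\log N),\qquad(Mu_r/N)^\alpha\asymp N^{-\nu}.
\]
As $\nu<\nu'<2\nu$, the tuple $\mathbf{x}'$ is a $\nu'$-approximation at $\alpha$ when $N$ is large.

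\medskip
\textbf{Step~3.} For $N_0\in\NN$, let $\mathcal{B}(N_0)$ be the Borel set of $\alpha\in J$ at which there is a $\nu'$-approximation in $\NN^{m+r+1}$ with first coordinate at least $N_0$. We may take $N$ arbitrarily large in \eqref{Inequality-density}, so $\mathcal{B}(N_0)$ has positive upper density at $\alpha_*$. This holds for almost every $\alpha_*\in J$. By Lebesgue's density theorem, $\mathcal{B}(N_0)$ has density zero at almost every point of its complement. Hence $J\setminus\mathcal{B}(N_0)$ is a null set. Taking the intersection over all $N_0$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{Theorem-patterns} and \ref{Theorem-equations}}\label{Section-proofs}

\begin{proof}[Proof of Theorem~\ref{Theorem-patterns}]
Put $\kappa=\min(1,s-2)/3$, so that $\lambda=2+3\kappa\leq s$. Hausdorff dimension in $\RR$ is at most $1$, so we may assume that $k$ is large in terms of $s$. Put $n=k-1$, and let $D$ be the largest integer with
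\[
K=(D+1)(D+2)/2\leq\kappa n.
\]
Then $D\geq1$, $D+1\gg_s\sqrt k$ and $(K-1)/(n-1)<\kappa$.

Fix $t>s$ and a $k$-element set $W\subset\ZZ$. Let $\mathcal{Z}$ be the set of $\beta\in[1/t,1/s]$ such that $\PS(1/\beta)$ contains infinitely many copies of $W$. By countable stability, it suffices to prove that
\begin{equation}\label{Inequality-goal}
\Haus\mathcal{Z}\leq\frac{2\lambda}{\kappa(D+1)},
\end{equation}
since the right-hand side is $O_s(k^{-1/2})$ and does not depend on $t$ or $W$. After a translation, we may write $W=\{w_{-1}<w_0<\cdots<w_{n-1}\}$ with $w_0=0$. Define $\Psi$ by \eqref{Equation-Psi}, and define $X(N)$ with $C=\sqrt n$.

\medskip
\textbf{Step~1.} Let $\beta\in\mathcal{Z}$ and $\alpha=1/\beta$. If $\{A+dw\colon w\in W\}\subset\PS(\alpha)$, then $A+dw_{-1}\geq1$, so $d<A$. In particular, there are such copies with $A$ arbitrarily large. Put $R=A^\beta$ and $\delta=d/A$, and let $N$ be the dyadic number with $N\leq R<2N$.

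For $0\leq j<n$, write $A+dw_j=\lfloor v_j^\alpha\rfloor$ with $v_j\in\NN$. Then $v_0\neq v_1$, and
\[
0\leq v_j-R\Psi_j(\beta,\delta)\leq(A+dw_j+1)^\beta-(A+dw_j)^\beta\leq A^{\beta-1}\leq R^{1-s}.
\]
Thus $(\beta,\delta)$ satisfies (C1). Lemma~\ref{Lemma-delta} gives $\delta^{K-1}\gg N^{-(K-1)/(n-1)}$, so Lemma~\ref{Lemma-jets} gives (C2) for large $N$. Therefore $\beta$ is the first coordinate of a point of $X(N)\cap\Omega$ for infinitely many dyadic $N$.

\medskip
\textbf{Step~2.} Divide $\Omega$ into $O(N^{2\lambda/(D+1)})$ sets of diameter at most $N^{-\lambda/(D+1)}$. By Proposition~\ref{Proposition-gap}, the first coordinates of the points of $X(N)\cap\Omega$ are covered by $O(N^{2\lambda/(D+1)})$ intervals of length $2N^{-\kappa}$. For every large $N_0$, the intervals with dyadic $N\geq N_0$ cover $\mathcal{Z}$. If $\theta>2\lambda/(\kappa(D+1))$, then the sum of the $\theta$-th powers of their lengths is
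\[
\ll\sum_{N\geq N_0,\ N\text{ dyadic}}N^{2\lambda/(D+1)-\kappa\theta},
\]
which tends to $0$ as $N_0\to\infty$. This proves \eqref{Inequality-goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary-APs}]
A set with arbitrarily long arithmetic progressions contains infinitely many copies of $\{1,\ldots,k\}$ for every $k$. Hence the exponents in question belong to $\bigcap_k\mathcal{P}_k$. By Theorem~\ref{Theorem-patterns}, this set has dimension $0$ in $[2+1/j,\infty)$ for each $j\in\NN$. Countable stability gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-equations}]
\textbf{Step~1.} Let $0<\mu\leq1$, and let $\alpha_0>1$ be a non-integral number with
\begin{equation}\label{Inequality-k}
k\geq\varphi(\mu)\alpha_0+2\log_2(1+\mu\alpha_0)+5.
\end{equation}
We claim that for every sufficiently short interval $J$ as in Lemma~\ref{Lemma-start}, there is $\nu_0>\mu\max J$ such that $\cA(k,\nu_0)$ has full measure in $J$. Put
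\[
L=\lfloor\log_2(1+\mu\alpha_0)\rfloor+1,\qquad r_j=\Bigl\lfloor\frac{\mu\alpha_0}{2^j-\mu}\Bigr\rfloor+1\quad(1\leq j\leq L).
\]
Then
\[
3+\sum_{j=1}^L(r_j+1)\leq3+\varphi(\mu)\alpha_0+2L\leq k.
\]
We increase $r_1$ so that the left-hand side equals $k$.

Put $\nu_j=(1+\varepsilon)^{j+1}2^{-j}\mu\alpha_0$ for $0\leq j\leq L$. The strict inequalities
\[
\nu_L<1,\qquad r_j(1-\nu_j/\alpha)>\nu_j\quad(1\leq j\leq L)
\]
hold when $\varepsilon=0$ and $\alpha=\alpha_0$. Hence they hold for a small fixed $\varepsilon\in(0,1)$ and all $\alpha\in J$, provided that $J$ is short enough. We may also assume that $\max J<(1+\varepsilon)\alpha_0$, that is, $\nu_0>\mu\max J$. Note that $\nu_j<\nu_{j-1}<2\nu_j$. By Lemma~\ref{Lemma-base}, we have $\cA(3,\nu_L)=J$. We apply Proposition~\ref{Proposition-doubling} with $(\nu,\nu',r)=(\nu_j,\nu_{j-1},r_j)$ for $j=L,L-1,\ldots,1$, and the claim follows.

\medskip
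\textbf{Step~2.} To prove (i), take $\mu=1$. Then $\nu_0>\max J$, so by Lemma~\ref{Lemma-floor} the equation is solvable for every $\alpha\in\cA(k,\nu_0)$. Thus every non-integral $\alpha_0>1$ satisfying \eqref{Inequality-k} has a neighbourhood in which the equation is solvable almost everywhere. Countably many of these neighbourhoods cover all such $\alpha_0$. This proves (i).

\medskip
\textbf{Step~3.} To prove (ii), choose a non-integral $\alpha_0\in(s,t)$ so close to $s$ that \eqref{Inequality-k} holds. Take $J\subset[s,t]$ and $\nu_0$ as in Step~1, and put $\nu=\nu_0/\mu$. Then $\nu\geq\nu_0$ and $\nu>\max J$.

Consider the regular tuples $\mathbf{x}\in\NN^k$ with $x_1$ large for which $G_{\mathbf{x}}$ takes the value $\frac12x_1^{-\nu}$ at some point $c_{\mathbf{x}}\in J$. Put $\rho_{\mathbf{x}}=cx_1^{-\nu}$. If the constant $c>0$ is small, then \eqref{Inequality-slope} shows that
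\begin{equation}\label{Inequality-final}
0<G_{\mathbf{x}}(\alpha)\leq x_1^{-\nu}\qquad(\alpha\in J,\ |\alpha-c_{\mathbf{x}}|<\rho_{\mathbf{x}}).
\end{equation}

Let $0<\theta<\mu$, and let $\alpha\in\cA(k,\nu_0)$ be an interior point of $J$. If $\mathbf{x}$ is a $\nu_0$-approximation at $\alpha$ with $x_1$ large, then by \eqref{Inequality-slope} the point $c_{\mathbf{x}}$ exists and $|\alpha-c_{\mathbf{x}}|\ll x_1^{-\nu_0}$. Since $\theta\nu<\nu_0$, we have $|\alpha-c_{\mathbf{x}}|<\rho_{\mathbf{x}}^\theta$ for infinitely many $\mathbf{x}$. By Lemma~\ref{Lemma-MTP}, the set of $\alpha\in J$ with $|\alpha-c_{\mathbf{x}}|<\rho_{\mathbf{x}}$ for infinitely many $\mathbf{x}$ has dimension at least $\theta$. For each of these exponents, the equation is solvable by \eqref{Inequality-final} and Lemma~\ref{Lemma-floor}. Letting $\theta\to\mu$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary-sums}]
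The statement for almost every $\alpha>k$ and the upper bound $k/s$ are \cite[Theorem~2.1]{Saito} with all coefficients equal to $1$. Solvability for almost every $\alpha\in(1,0.62k)$ follows from Theorem~\ref{Theorem-equations}~(i), since $0.62\,\varphi(1)<1$.

For the lower bound, put $k'=k-2\log_2(k+1)-5$ and $\mu=k'/(s+k/2)\in(0,1)$. Since $2^j-\mu\geq2^j(1-\mu/2)$ for $j\geq1$, we have
\[
\varphi(\mu)s\leq\frac{\mu s}{1-\mu/2}=\frac{k's}{s+(k-k')/2}<k'.
\]
As $\mu s<k$, Theorem~\ref{Theorem-equations}~(ii) applies with this $\mu$.
\end{proof}

\end{document}
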